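# Decidability for the Theory of Algebraic Datatypes with Max-Plus Bridging Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Specifications of lists and trees routinely mention their size, height, sum or maximum. Such bridging functions tie the theory of algebraic datatypes to arithmetic, which puts it beyond the reach of disjoint combination methods. We prove that quantifier-free satisfiability remains decidable with any number of functions defined by structural recursion from addition and maximum on the natural numbers, provided that each function calls only itself and no sum repeats a call. The elements may come from an arbitrary decidable theory, stably infinite or not, and no surjectivity assumption is needed. Relaxing any restriction on the functions leads to undecidability. The proof rests on a completeness theorem: although the joint range of these functions is non-linear, every linear property that holds on it has a linear inductive strengthening.

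## 1 Introduction

Programs that manipulate lists and trees are usually specified through numerical summaries, such as the length of a list, the height of a tree, or the largest stored entry. These summaries are defined by structural recursion. In Satisfiability Modulo Theories (SMT) they are known as *bridging functions* or *catamorphisms*.

Without such functions, the combination of datatypes with other theories is well understood. Sheng, Zohar, Ringeissen, Lange, Fontaine and Barrett [21] proved that the SMT-LIB theory of datatypes is strongly polite. It can therefore be combined with every decidable theory over a disjoint signature.

A bridging function destroys disjointness, and two difficulties appear. First, few trees may share a given summary, so disequalities between trees constrain the arithmetic. Second, the possible summaries form a non-linear set. A binary tree of height $h$ has fewer than $2^h$ inner nodes, and the sum of a list is at most its length times its maximum. Existing general procedures exclude the first difficulty by a surjectivity assumption, and leave the second to the solver of the target theory.

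We overcome both difficulties for the *max-plus* bridging functions. These take values in $\mathbb N$ and are defined by equations of the form
$$f(c(\dots,x_1,\dots,x_r))=\max_{A\in\mathcal A}\Big(u_A+\sum_{i\in A}f(x_i)\Big),$$
where $\mathcal A$ is a family of sets of argument positions. The coefficients $u_A\ge0$ may depend on the stored elements and on the states of a tree automaton.

Our main result (Theorem 3) is that **datatypes with any finite collection of max-plus bridging functions, linear arithmetic, and an arbitrary decidable theory of elements have a decidable quantifier-free satisfiability problem.** It has two ingredients.

- For arbitrary bridging functions, satisfiability reduces to constraints saying that at least $k$ trees have a given summary (Theorem 1). This gives a necessary and sufficient condition for decidability.
- Every Presburger property that holds on the range of a max-plus recursion follows from a Presburger inductive invariant (Theorem 2).

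We also deduce strong politeness for these theories. Finally, we show that minimum, negative numbers, calls to another function, repeated calls, and quantifiers each lead to undecidability.

### Related Work

We use the theory of datatypes of SMT-LIB [1], for which a decision procedure is given in [2]. Polite combination was introduced in [19] and corrected in [11]. Among decidable one-sorted theories, the strongly polite ones are exactly those that can be disjointly combined with all others [3, 18].

Zhang, Sipma and Manna [25] decided term algebras with a size function by means of counting constraints. Theorem 1 extends that idea to arbitrary bridging functions. Suter, Dotta and Kuncak [23] treated *sufficiently surjective* catamorphisms, and Pham, Gacek and Whalen [17] generalized their condition. Other sufficient conditions come from locality [22] and from politeness [4]. Hojjat and Rümmer [10] determined the datatypes for which unfolding is complete for size constraints. We know of no earlier procedure that handles even size and height together on arbitrary datatypes. Catamorphisms are also used to solve Horn clauses over datatypes [5, 12], where the existence of linear invariants is a central concern.

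Givan, McAllester, Witty and Kozen [7] decided linear constraints together with inequalities $x\le yz$, and related classes are studied in [13, 20]. Such an inequality says that some list has length $y$, sum $x$ and maximum at most $z$. Their decidability theorem is thus a special case of ours. We use their principle that a quantity is either bounded, and can be eliminated, or grows and leaves room to spare.

The use of Presburger invariants to decide reachability in a non-Presburger set is due to Leroux [14], for vector addition systems. Our tame sets are a variant of the linear approximations developed for those systems in [8, 9, 14], and our induction on dimension follows the example of [15]. The new argument concerns recursions that branch, adding some coordinates while maximizing others.

### Outline

Section 2 defines bridging functions and systems of clauses. Section 3 reduces satisfiability to counting. Section 4 proves that linear invariants suffice for max-plus systems. Section 5 derives decidability and politeness. Section 6 gives the undecidability results, and Section 7 concludes. Proofs not given in the text are in the appendix.

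## 2 Preliminaries

### 2.1 Theories and Presburger Sets

We use many-sorted first-order logic with equality. A *theory* is a class of structures. It is *decidable* if satisfiability of quantifier-free formulas in it is decidable. The combination of two theories is written $T_1\oplus T_2$. An *arrangement* of a finite set of variables specifies which of them are equal. We write $[r]=\{1,\dots,r\}$.

Let $T_{\mathbb N}$ be the standard structure of the natural numbers, on a sort $\mathbf{nat}$, with $0,1,+,\le$ and congruences modulo constants. It has effective quantifier elimination, and its definable sets and functions are called *Presburger*. A *linear set* is a set
$$\Lambda=b+\mathbb Np_1+\dots+\mathbb Np_k\qquad(b,p_i\in\mathbb N^d),$$
considered together with its *base* $b$ and *periods* $p_i$. The Presburger sets are the finite unions of linear sets [6].

A *ray* is a sequence $x+\lambda w$, $\lambda\in\mathbb N$. The *dimension* of a set is that of its affine hull, and is $-1$ for the empty set.

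### 2.2 Datatypes with Bridging Functions

A *datatypes signature* $\Sigma$ has finitely many element sorts $\mathbf{Elem}$, structure sorts $\mathbf{Struct}$, and constructors, together with their selectors and testers. In a *datatypes structure*, each structure sort consists of the finite constructor trees over the element domains, and is non-empty. A selector applied to a tree with the wrong constructor may take any value [1, 21].

Let $\Omega$ be a signature that contains the sorts $\mathbf{Elem}$, no sort of $\mathbf{Struct}$, and no symbol of $\Sigma$ except equality. Let $T$ be an $\Omega$-theory.

**Definition 1 (Bridge).** A *bridge* $F$ provides, for each structure sort, a tuple of functions from that sort to sorts of $\Omega$. For each constructor $c$ it provides an equation
$$F(c(y_1,\dots,y_n))=t_c(F(y_1),\dots,F(y_n)).$$
Here $F(y)=y$ on element sorts, and $t_c$ is given by a quantifier-free $\Omega$-formula that defines a total function in every structure of $T$.

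The theory $T_{\Sigma,F}$ consists of the structures that satisfy these equations, whose $\Omega$-part is in $T$, and whose $\Sigma$-part is a datatypes structure.

For the next definition, let $T=T_0\oplus T_{\mathbb N}$, where the signature $\Omega_0$ of $T_0$ does not contain $\mathbf{nat}$. We allow $\mathbf{nat}\in\mathbf{Elem}$. We write a constructor application as $c(e,n,x_1,\dots,x_r)$. The tuple $n$ holds the arguments of sort $\mathbf{nat}$, the tuple $e$ holds the other element arguments, and the $x_i$ are the subtrees.

**Definition 2 (Max-Plus Bridge).** A *max-plus bridge* is a bridge $F=(\mathit{st},f_1,\dots,f_d)$ of $\mathbf{nat}$-valued functions in which the *state* $\mathit{st}$ ranges over a fixed finite set. It is given by finitely many *rules* for each constructor. A rule has a condition
$$\theta(e)\wedge\eta(n)\wedge\bigwedge_{i\in[r]}\mathit{st}(x_i)=s_i,$$
with $\theta$ a quantifier-free $\Omega_0$-formula and $\eta$ Presburger. It prescribes a state for $c(e,n,x_1,\dots,x_r)$, and the values
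$$f_j(c(e,n,x_1,\dots,x_r))=\max_{A\in\mathcal A_j}\Big(u_{j,A}(n)+\sum_{i\in A}f_j(x_i)\Big).$$
Each $\mathcal A_j$ is a non-empty family of subsets of $[r]$, and each $u_{j,A}$ is a Presburger function into $\mathbb N$. Exactly one rule must apply to each choice of $e$, $n$ and states.

*Example 1.* Length, size, sum, maximum and height are max-plus. So are the number of entries satisfying a formula of $T_0$, the weight of the heaviest branch, the length of the longest list in a list of lists, and the sum of the heights in a forest. Another example is the running time of a series-parallel program:
$$f(\mathit{task}(n))=n,\quad f(\mathit{seq}(x,y))=f(x)+f(y),\quad f(\mathit{par}(x,y))=\max(f(x),f(y)).$$
The state can express membership in regular tree languages. Finitely many max-plus bridges can be merged into one by pairing their states.

### 2.3 Systems and Invariants

A *system* $H$ over $\mathbb N^d$ has finitely many *predicates* and finitely many *clauses* $X\leftarrow Y_1,\dots,Y_r$, with $r\ge0$. Each clause carries a set of *steps* $(v;v_1,\dots,v_r)$, which lead from *premises* $v_i\in\mathbb N^d$ to a *conclusion* $v\in\mathbb N^d$.

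An *invariant* is a family of sets $I_X\subseteq\mathbb N^d$ closed under steps: if $v_i\in I_{Y_i}$ for all $i$, then $v\in I_X$. The least invariant is denoted by $S$, and its members are the *derivable* values. Inclusions and Boolean operations on families are taken componentwise.

**Definition 3 (Max-Plus System).** A system is *max-plus* if the steps of each clause are given by
$$v_j=\max_{A\in\mathcal A_j}\Big(u_{j,A}+\sum_{i\in A}v_{i,j}\Big)\qquad(j\in[d]).$$
The $\mathcal A_j$ are non-empty families of subsets of $[r]$, and the vector $u$ ranges over a Presburger set. Both may depend on the clause.

## 3 Counting Fibers

In this section, $T$ and $F$ are arbitrary. A structure of $T$ determines the trees and the values of $F$ on them. The *fiber* of a tuple $v$ in a sort $\sigma$ is the set of trees $x$ of sort $\sigma$ with $F(x)=v$.

**Definition 4 (Counting Constraint).** The atom $\mathit{Many}_{\sigma,k}(v)$ states that this fiber has at least $k$ members. A *counting constraint* is a conjunction of such atoms, with $k$ in unary, and a quantifier-free $\Omega$-formula.

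*Example 2.* Consider unlabelled binary trees with their height and their number of inner nodes. The fiber of $(h,2^h-1)$ is a singleton for every $h$. Thus large trees need not have large fibers, contrary to what surjectivity assumptions require.

We turn a quantifier-free formula $\psi$ into a counting constraint $\chi$ by the following nondeterministic procedure.

1. Flatten $\psi$ and guess a conjunction of its literals that implies it propositionally. For each argument $x$ of a selector or tester, guess a constructor $c$ and add $x=c(y_1,\dots,y_n)$ with fresh $y_i$. Evaluate the tester literals, rejecting if one is false. Replace the selectors of $c$ applied to $x$ by the corresponding $y_i$.

2. Guess an arrangement of the variables of $\Sigma$-sorts that agrees with the literals, and keep one variable from each class. Reject if there remain selector literals $y=s(x)$ and $y'=s(x)$ with different variables $y,y'$. Otherwise drop the selector literals.

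3. Call a literal $x=c(y_1,\dots,y_n)$ a *definition* of $x$. Reject if a variable has two different definitions, if two variables have the same right-hand side, or if the definitions are cyclic.

4. For each structure variable $x$, replace $F(x)$ by a fresh tuple $v_x$. Put $v_y=y$ for element variables. Guess a partition of the structure variables of each sort into *blocks*.

The constraint $\chi$ is the conjunction of:

- the $\Omega$-literals, and the disequalities between the element variables;
- $v_x=t_c(v_{y_1},\dots,v_{y_n})$ for each definition;
- $v_x=v_y$ within a block, and $v_x\ne v_y$ between blocks of the same sort;
- $\mathit{Many}_{\sigma,k}(v_x)$ for each variable $x$ of sort $\sigma$ in a block of size $k$.

**Lemma 1.** *In any $T$-interpretation satisfying $\chi$, the structure variables can be given pairwise distinct values that satisfy all definitions and have $F(x)=v_x$.*

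*Proof:* Each block has a non-empty fiber, and different blocks have disjoint fibers. Call a block *finite* or *infinite* according to its fiber.

Suppose that $y$ is a structure argument in the definition of $x$. Fix the other argument positions with members of their fibers, or with the given elements. The constructor then maps the fiber of $y$ injectively into that of $x$, and it increases size. So if the block of $x$ is finite, that of $y$ is finite too, and its largest tree is smaller.

Process the finite blocks by increasing size of their largest tree. The defined variables of a block receive their values from earlier blocks. These values are distinct, because the right-hand sides differ and earlier variables have distinct values. The atom $\mathit{Many}$ leaves enough other trees for the remaining variables of the block.

Let $z_1,\dots,z_m$ be the undefined variables of the infinite blocks. Unfold each structure variable $x$ into a term $\tau_x$ built from constructors, the values already chosen, and the $z_i$. Replacing each $z_i$ by a member of its fiber turns $\tau_x$ into a member of the fiber of $x$.

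The terms $\tau_x$ are pairwise different. Otherwise take $x\ne y$ with $\tau_x=\tau_y$ of least size. Then $x$ and $y$ lie in one block, which must be infinite. Neither is a $z_i$, so both are defined. By minimality their definitions have the same right-hand side, which was excluded.

For two different terms, at most one tree substituted for $z_1$ makes them identical. Indeed, consider an outermost position where they disagree. One of the two subterms there must be $z_1$. The other cannot properly contain $z_1$, and so it determines the tree. We can therefore choose $z_1$ in its infinite fiber so that all the terms stay different. We continue with $z_2,\dots,z_m$. ∎

A model of $\psi$ supplies guesses for which $\chi$ holds. Conversely, Lemma 1 turns a model of $\chi$ into a model of $\psi$. The dropped selector literals concern wrong constructors and do not conflict, so the selectors can be chosen to satisfy them.

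In the other direction, $\mathit{Many}_{\sigma,k}(v)$ is expressed by $k$ fresh, pairwise distinct variables $x_i$ with $F(x_i)=v$. We obtain:

**Theorem 1.** *For every bridge $F$, the theory $T_{\Sigma,F}$ is decidable if and only if satisfiability of counting constraints in $T$ is decidable. The two problems reduce to each other in nondeterministic polynomial time.*

## 4 Linear Invariants for Max-Plus Systems

We now prove that every Presburger family containing the derivable values of a max-plus system contains a Presburger invariant. Sections 4.1 and 4.2 develop the tools. Section 4.3 treats systems in which maxima are replaced by upper bounds, and Section 4.4 recovers exact values.

### 4.1 Tame sets

An *interior ray* of $\Lambda=b+\sum_i\mathbb Np_i$ is a ray $x+\lambda w$ with $x\in b+\sum_i\mathbb Zp_i$ and $w=\sum_i\alpha_ip_i$ for positive integers $\alpha_i$. Such a ray eventually lies in $\Lambda$.

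**Definition 5 (Tameness).** A set $S\subseteq\mathbb N^d$ *fills* $\Lambda$ if every interior ray of $\Lambda$ eventually lies in $S$. The set $S$ is *tame* if, for every Presburger set $\Psi$, the set $S\cap\Psi$ is covered by finitely many linear subsets of $\Psi$ that $S$ fills.

*Example 3.* The set $\{(x,y,z):x\le yz\}$ is tame. It fills every linear set on which $y$ and $z$ are both unbounded. On any other linear set, one of them is constant and the inequality is linear.

**Lemma 2.**

1. *Presburger sets and finite unions of tame sets are tame.*
2. *If $S_1,\dots,S_k$ are tame and $\Psi$ is Presburger, then $\{y:(x,y)\in\Psi\text{ for some }x\in S_1\times\dots\times S_k\}$ is tame.*
3. *If a product $S_1\times\dots\times S_k$ of tame sets is disjoint from a Presburger set $\Psi$, then so is $U_1\times\dots\times U_k$ for some Presburger sets $U_i\supseteq S_i$.*

**Lemma 3.** *Let $C$ be tame and let $g:C\to\mathbb N^m$ be any map. There are a finite set $B\subseteq C$ and a finite set $\Pi$ of natural vectors such that:*

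1. *every $u\in C$ is the sum of some $u'\in B$ with $g(u')\le g(u)$ and an $\mathbb N$-combination of $\Pi$;*
2. *if a real linear form $h$ is negative on a member of $\Pi$, then $C$ contains a ray $u+\lambda w$ with $h\cdot w<0$.*

*In particular, an affine function is non-negative on $C$ exactly when it is non-negative on $B$ and its linear part is non-negative on $\Pi$.*

### 4.2 Good systems

In all systems below, the set of steps of each clause is tame.

**Definition 6 (Good System).** A system is *good* if every $S_X$ is tame and every Presburger family $U\supseteq S$ contains a Presburger invariant.

A system whose clauses have no premises is good, since $U$ itself is then an invariant.

Call a set $\mathcal Y$ of predicates *closed* if every clause with its head in $\mathcal Y$ has all its premises in $\mathcal Y$. These clauses form the *lower part*. The *upper part* consists of the other clauses, in which each premise $Y\in\mathcal Y$ is removed by quantifying its value existentially over $S_Y$.

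**Lemma 4.** *If the lower and upper parts are good, then so is the whole system.*

Let $L$ be an invariant of $H$. A *potential on $L$* is a family $\varphi$ of affine functions $\varphi_X$ with integer coefficients that has two properties. It is non-negative on $L$. In every step with premises in $L$, its value at the conclusion is at least its value at each premise.

The *slice* $H[\varphi<K]$ keeps only the steps whose premises and conclusion all satisfy $0\le\varphi<K$. Its derivable values are $S\cap\{\varphi<K\}$.

**Lemma 5.** *Let $L$ be a Presburger invariant of $H$, and let $\Phi$ be a finite set of potentials on $L$. Suppose that:*

1. *all slices $H[\varphi<K]$ with $\varphi\in\Phi$ are good;*
2. *every ray in $L_X$ on which all $\varphi\in\Phi$ strictly increase eventually lies in $S_X$.*

*Then $H$ is good.*

*Proof:* Let $\Psi$ be Presburger, and write $\Psi\cap L_X$ as a finite union of linear sets $\Lambda$. Each $\varphi$ is non-negative on $\Lambda$, so its linear part is non-negative on the periods. If no $\varphi$ is constant on $\Lambda$, then all of them increase on every interior ray, and $S_X$ fills $\Lambda$. Otherwise $S_X$ agrees on $\Lambda$ with the tame set of values of a slice. Hence $S_X$ is tame.

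Now let $U\supseteq S$ be Presburger, and take for $\Psi$ the complement of $U_X$. No $\Lambda$ can be filled, so some $\varphi$ is constant on each. There is therefore a $K$ such that every point of $L\setminus U$ has $\varphi<K$ for some $\varphi\in\Phi$. Choose Presburger invariants $I^\varphi\subseteq U$ of the slices $H[\varphi<K]$, and put
$$I=L\cap\bigcap_{\varphi\in\Phi}\big(\{\varphi\ge K\}\cup I^\varphi\big).$$
Then $I\subseteq U$. A step with premises in $I$ has its conclusion in $L$. If this conclusion has $\varphi<K$, so do all the premises. They then lie in $I^\varphi$, and so does the conclusion. Thus $I$ is an invariant. ∎

### 4.3 Budget systems

**Definition 7 (Budget System).** In a *budget system*, every coordinate is either a *sum coordinate* or a *loose coordinate*. Each clause $\gamma:X\leftarrow Y_1,\dots,Y_r$ has a set of *guards* $(j,A)$, with $j\in[d]$ and $A\subseteq[r]$, and a tame set $C_\gamma$ of *coefficient vectors*. Its steps are those that satisfy, for some $u\in C_\gamma$,
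$$v_j=u_j+\sum_{i\in[r]}v_{i,j}\quad\text{for each sum coordinate }j,$$
$$v_j\ge u_{j,A}+\sum_{i\in A}v_{i,j}\quad\text{for each guard }(j,A).$$
For loose $j$, the guards must include $(j,\emptyset)$ and every $(j,\{i\})$. For a sum coordinate $j$, they must not include $(j,[r])$.

The last requirement loses nothing, since such a guard is a condition on $u$ alone.

We write $\bar v$ and $\bar u$ for the vectors of the $v_j$ and $u_j$ over the sum coordinates, and $\bar S_X=\{\bar v:v\in S_X\}$. A guard on a sum coordinate is equivalent to
$$\sum_{i\notin A}v_{i,j}\ \ge\ \max(0,\,u_{j,A}-u_j).\tag{1}$$
The right-hand sides of (1) are the *demands* of $u$. We say that $u$ *applies* to given premises if all the inequalities (1) hold. Guards on loose coordinates never block a step, and each $S_X$ is upward closed in those coordinates. Every coordinate is a potential on every invariant.

Quantifying some premises over tame sets gives a budget clause again. Their values are added to the coefficients, guards that now coincide are merged by taking a maximum, and conditions on the coefficients alone are moved into $C_\gamma$. The new coefficient set is tame by Lemma 2.

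The rest of this subsection proves the following lemma.

**Lemma 6.** *Every budget system is good.*

Let $\dim H$ be the largest dimension of a set $S_X$. We use lexicographic induction on
$$(d,\ \dim H,\ \text{number of predicates}).$$
If $d=0$ or there are no predicates, then $S$ is Presburger and there is nothing to prove.

**Step 1 – Slicing:** Let $H'$ be any budget system with $d$ coordinates. The induction hypothesis makes two kinds of slices of $H'$ good.

(a) Consider $H'[v_j<K]$. Replace each predicate $X$ by copies $X^0,\dots,X^{K-1}$ that record $v_j$, and delete coordinate $j$. The constraints on $j$ become Presburger conditions on the coefficients. The result is a budget system with $d-1$ coordinates, so it is good. Its derivable values and invariants give those of the slice by restoring coordinate $j$.

(b) Let $h$ be an integer vector and $\pi_X$ be integers such that
$$h\cdot\bar u+\pi_X-\sum_{i}\pi_{Y_i}\ \ge\ 0\tag{2}$$
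for every clause $X\leftarrow Y_1,\dots,Y_r$ and each of its coefficient vectors $u$. Put $\varphi_X(v)=h\cdot\bar v+\pi_X$. The value of $\varphi$ at a conclusion is the sum of its values at the premises, plus the left-hand side of (2).

Record $\varphi$ in copies $X^0,\dots,X^{K-1}$. Each copy of a clause restricts $u$ by one linear equation, so we get a budget system. Its derivable values at $X^c$ are those of $H'$ at $X$ with $\varphi=c$. If all these sets have dimension less than $\dim H$, the new system is good. Then so is $H'[\varphi<K]$, with the invariants $\bigcup_c(I_{X^c}\cap\{\varphi=c\})$.

**Step 2 – Normalizing:** Delete the clauses of $H$ with an empty coefficient set. If some non-empty proper set of predicates is closed, apply the induction hypothesis to the lower part and then to the upper part, and finish by Lemma 4. We may therefore assume that the dependency graph is strongly connected and that some clause has a premise.

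Suppose that $j$ is loose and every clause has the guard $(j,[r])$. Then $j$ can be made a sum coordinate without changing the steps, by replacing that guard with a new coefficient $u_j\ge u_{j,[r]}$. We may therefore assume:

> For every loose coordinate $j$, some clause $\gamma_j$ lacks the guard $(j,[r])$.

Such a clause has $r\ge2$. Call $H$ *branching* if some clause has $r\ge2$, and *unary* otherwise. A unary system now has no loose coordinates.

**Step 3 – Passing to High Values:** For each clause $\gamma$ with $r\ge1$, apply Lemma 3 to $C_\gamma$, with $g(u)$ the vector of demands. This gives $B_\gamma$ and $\Pi_\gamma$. Enlarge the finite set $B_\gamma$ so that each entry $u_j$ that is positive somewhere on $C_\gamma$ is positive somewhere on $B_\gamma$.

Let $K_0\ge1$ bound all demands of members of the sets $B_\gamma$. A value is *high* if all its sum coordinates are at least $K_0$, and *low* otherwise. Members of $B_\gamma$ apply to all high premises.

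Split each predicate into a low and a high copy. It suffices to prove the split system good, because the low and high values of one of its invariants together form an invariant of $H$.

A low conclusion has only low premises, so the low copies form a closed set. Their derivable values are the union of those of the slices $H[v_j<K_0]$, over the sum coordinates $j$. These slices are good by Step 1(a). Given Presburger invariants $I^j\subseteq U$ for them, take the low values $v$ that lie in $I^j$ whenever $v_j<K_0$. These form an invariant of the lower part inside $U$. So the lower part is good.

By Lemma 4 it remains to treat the following budget system $H^+$. Its clauses arise from those of $H$ by quantifying any subset of the premises over the low derivable values. If no premise remains, the conclusion is required to be high. The other steps preserve high values automatically. Thus $H^+$ derives exactly the high values of $H$, and its invariants are invariants of the upper part.

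Suppose that some predicate $X$ has no derivable value in $H^+$. Delete the clauses that have $X$ as a premise. The other predicates then form a closed set, so the resulting system is good by induction and Lemma 4. Its invariants with $I_X=\emptyset$ are invariants of $H^+$, and we are done.

From now on, $S$ refers to $H^+$, and every $S_X$ is non-empty.

**Step 4 – Contexts and Pumps:** A *context* is a finite tree of clauses of $H^+$, each with a coefficient vector, in which some premises are left open as *holes*. Its *effect* is the sum of the vectors $\bar u$ at its nodes. It *applies* to given values at the holes if (1) holds at every node. The sum coordinates at the root are then the effect plus those at the holes.

A context is *light* if it applies to all high values. Using strong connectivity, the sets $B_\gamma$, and derivations for the unwanted premises, we obtain a light one-hole context between any two predicates. In the branching case we also obtain a light two-hole context with any prescribed predicates at the root and the holes.

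Given a predicate $X_0$, a *pump* is a one-hole context with root and hole $X_0$ that applies to all values with sufficiently large sum coordinates. We choose $X_0$, a monoid $Q$, and a light pump with effect $p_0$, as follows.

*Branching case.* Take any $X_0$ and any $b\in S_{X_0}$. Let $Q$ be the set of effects of pumps. Closing one hole of a light two-hole context with a derivation of $b$ gives a light pump. Its effect $p_0$ is positive in every sum coordinate.

*Unary case.* Cover the coefficient set of each premise-free clause by linear sets that it fills, and split the clause accordingly. Every derivation uses exactly one premise-free clause, and in a unary system a union of invariants is an invariant. We may therefore treat these clauses one at a time, with $S$ now referring to the chosen one. Let it have head $X_0$, and a coefficient set that is contained in a linear set $\Lambda_0$ and fills it. All $S_X$ remain non-empty. Let $Q$ be generated by the effects of pumps and the periods of $\Lambda_0$. Let $p_0$ be the effect of a light pump that uses every member of every $B_\gamma$.

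Suppose that some coordinate $j$ vanishes on $p_0$ and on all periods of $\Lambda_0$. By the choice of $B_\gamma$, no unary step changes it. So $\{v_j=c\}$ is an invariant for some $c$. Lemma 5 applies to this invariant with $\Phi=\{v_j\}$, since its first hypothesis is Step 1(a) and its second is vacuous. We may therefore assume that there is no such $j$.

In both cases, let $\Gamma$ be the group generated by $Q$, and let $V$ be its real span. Three facts follow.

- **(P1)** *Each $S_X$ has values whose sum coordinates are all arbitrarily large.* Start from $b$, or far out on an interior ray of $\Lambda_0$. Iterate the light pump, and follow a light context to $X$.

- **(P2)** *There are integer vectors $e_X$ with $\bar S_X+e_X\subseteq Q$.* In the branching case, close one hole of a fixed light two-hole context with a derivation of $v\in S_X$, which gives a pump. In the unary case, extend a derivation of $v$ by a fixed light context to $X_0$. The result is a member of $\Lambda_0$ followed by a pump.

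- **(P3)** *The dimension of $V$ plus the number of loose coordinates is at most $\dim H$.* By (P1), every pump applies to some derivable value, so its effect is a difference of two members of $\bar S_{X_0}$. In the unary case, $S_{X_0}$ also fills $\Lambda_0$. Hence $V$ lies in the span of the differences of members of $\bar S_{X_0}$. Finally, $S_{X_0}$ is upward closed in the loose coordinates.

**Step 5 – Finding Potentials:** Let $\mathcal K$ be the set of real pairs $(h,\pi)$ that satisfy (2) for all clauses and coefficient vectors of $H^+$. By Lemma 3, it is a cone defined by finitely many rational inequalities. It is therefore generated by finitely many integer pairs.

*Claim.* If $h$ is non-negative on $Q$, then $(h,\pi)\in\mathcal K$ for some $\pi$.

Put $\pi_X=-\inf\{h\cdot\bar v:v\in S_X\}$, which is finite by (P2). Taking infima over the premises proves (2) for every coefficient vector that applies to all high values. This covers the premise-free clauses.

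Any other coefficient vector of $H^+$ comes from a clause $\gamma$ of $H$, a vector $u\in C_\gamma$, and low values for some of the premises. Replace $u$ by the vector $u'\in B_\gamma$ of Lemma 3, and keep the low values. The inequalities (1) that involve only low premises remain true, since the demands have not increased. The others hold for all high premises, by the choice of $K_0$. So (2) holds after the replacement. It now suffices to show that $h\cdot\bar p\ge0$ for every $p\in\Pi_\gamma$.

Suppose not. By Lemma 3, $C_\gamma$ contains a ray $u+\lambda w$ with $h\cdot\bar w<0$.

In the unary case, place $u+\lambda w$ between two fixed light contexts to form a pump. For large $\lambda$, the form $h$ is negative on its effect, a contradiction.

In the branching case, the demands of $u+\lambda w$ are at most $c\lambda$ for some constant $c$ and all $\lambda\ge1$. Form a context $E_\lambda$ as follows. Take $\gamma$ with this coefficient vector, and attach a light one-hole context to each premise. Insert the result into one hole of a light two-hole context. Choose the light contexts independently of $\lambda$, so that the root and all $k=r+1\ge2$ holes have predicate $X_0$.

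The effect of $E_\lambda$ is $e+\lambda\bar w$ for a fixed $e\ge0$. It applies to high values whose sum coordinates are at least $c\lambda$. By (P1), take $z_0\in S_{X_0}$ with sum coordinates at least $c$. Obtain $z_{n+1}$ by applying $E_{k^n}$ to $k$ copies of $z_n$. This is possible because, by induction, the sum coordinates of $z_n$ are at least $ck^n$. We have
$$\bar z_{n+1}=k\bar z_n+e+k^n\bar w,\qquad\text{so}\qquad \frac{h\cdot\bar z_n}{k^n}=\frac nk\,h\cdot\bar w+O(1).$$
Thus $h$ is unbounded below on $\bar S_{X_0}$, contrary to (P2). This proves the claim.

Each generator $(h,\pi)$ of $\mathcal K$ gives functions $\varphi_X(v)=h\cdot\bar v+\pi_X$. Define the Presburger sets
$$L_X=\{v:\ \bar v+e_X\in\Gamma,\ \text{and }\varphi_X(v)\ge0\text{ for every generator}\}.$$

The family $L$ is an invariant. The inequalities are preserved by (2). For the condition on $\Gamma$, every coefficient vector $u$ applies to some derivable premises by (P1). Then (P2) gives $\bar u+e_X-\sum_ie_{Y_i}\in\Gamma$, which is what is required.

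Let $\Phi$ consist of all the coordinates, together with the $\varphi$ of those generators whose $h$ does not vanish on $V$. These are potentials on $L$. The coordinate slices are good by Step 1(a). For any other $\varphi\in\Phi$, (P2) confines the sum coordinates of $S_X\cap\{\varphi=c\}$ to an affine space of dimension $\dim V-1$. By (P3), this set has dimension less than $\dim H$, so Step 1(b) applies. This establishes the first hypothesis of Lemma 5.

**Step 6 – Realizing Rays:** Let $x+\lambda w$ be a ray in $L_X$ on which all members of $\Phi$ strictly increase. Then $\bar w\in\Gamma$, and $w_j\ge1$ for every $j$. We show that the ray eventually lies in $S_X$.

First, $\bar w$ lies in the interior, relative to $V$, of the convex cone generated by $Q$. Otherwise a separating hyperplane gives a form $h$ that is non-negative on $Q$, does not vanish on $V$, and has $h\cdot\bar w\le0$. By the claim, $h$ is a non-negative combination of the forms of the generators. Each of these either vanishes on $V$ or is positive at $\bar w$, and one of the second kind must occur. This is a contradiction.

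Choose a finite family $Q_0$ that generates $\Gamma$. It is to consist of effects of pumps, including $p_0$, and in the unary case also of all the periods of $\Lambda_0$. For small rational $\varepsilon>0$, the vector $\bar w-\varepsilon\sum_{q\in Q_0}q$ is a non-negative rational combination of members of $Q$. After enlarging $Q_0$, we therefore have
$$N\bar w=\sum_{q\in Q_0}\alpha_q\,q$$
with positive integers $N$ and $\alpha_q$. By treating each residue class of $\lambda$ modulo $N$ separately, we may assume that $N=1$.

For any fixed $y$ in the coset $\Gamma-e_X$, we can then write
$$\bar x+\lambda\bar w=y+\sum_{q\in Q_0}n_q\,q,\qquad n_q=\alpha_q\lambda+\beta_q,\tag{3}$$
with integers $\beta_q$ independent of $\lambda$. Fix one pump for each pump effect in $Q_0$, taking the light pump for $p_0$.

*Unary case.* Let $y$ be the base of $\Lambda_0$ plus the effect of a light context from $X_0$ to $X$. The base and the period terms of (3) form an interior ray of $\Lambda_0$, so they give a derivable value for large $\lambda$. Apply the light pump $n_{p_0}$ times. Every coordinate now tends to infinity with $\lambda$, so the other pumps apply. Use each of them $n_q$ times, and finish with the light context. The result is $x+\lambda w$.

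*Branching case.* Here we must also keep the loose coordinates small. If we always choose least values, a loose coordinate at the root of a context is a maximum of terms. Each term is a constant plus the sum of that coordinate over some of the holes.

For each loose $j$, take the clause $\gamma_j$ of Step 2 with a coefficient vector from $B_{\gamma_j}$, and attach a light one-hole context to each premise. Join these pieces by light contexts into a single light context $D$, whose root and $k\ge2$ holes have predicate $X_0$. If there are no loose coordinates, any light two-hole context of this type will do.

Every guard of $\gamma_j$ on $j$ omits a premise. Hence no term for coordinate $j$ of $D$ involves all $k$ holes. Let $D_t$ be the complete $k$-ary tree of copies of $D$ of depth $t$, followed by a light context to $X$. It has $k^t$ holes, but each term for a loose coordinate involves at most $(k-1)^t$ of them.

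Let $y$ be the vector of sum coordinates obtained by putting $b$ in every hole of $D_t$, and use (3). Distribute the $n_q$ copies of each pump as evenly as possible among the holes. In each hole, start from $b$, apply the copies of the light pump, and then apply the others. For fixed $t$ and large $\lambda$, all the pumps apply, because $p_0$ is positive in every sum coordinate. The root then has sum coordinates $\bar x+\lambda\bar w$.

One application of a fixed pump raises a loose coordinate by at most a constant. So at each hole, every loose coordinate is at most $M\lambda/k^t+O(1)$, where $M$ does not depend on $t$. At the root it is at most
$$M\Big(\frac{k-1}{k}\Big)^{t}\lambda+O(1),$$
where the $O(1)$ terms may depend on $t$. Fix $t$ so that the coefficient of $\lambda$ is less than $1$. For large $\lambda$, each loose coordinate $j$ is then at most $x_j+\lambda w_j$. Upward closure gives $x+\lambda w\in S_X$.

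This establishes the second hypothesis of Lemma 5, and completes the proof of Lemma 6. ∎

### 4.4 Recovering exact values

To certify a maximum, it is enough to exhibit one term that attains it and to bound all terms from above. We use this to turn a max-plus system into a budget system with sum coordinates $\ell_1,\dots,\ell_d$ and loose coordinates $m_1,\dots,m_d$.

Its predicates are $X^{J,J'}$, for $J,J'\subseteq[d]$. Consider a clause $X\leftarrow Y_1,\dots,Y_r$, sets $J,J'$, and a choice of $A_j\in\mathcal A_j$ for each $j\in J$. We add a clause with head $X^{J,J'}$ and premises $Y_i^{J_i,J'_i}$, where
$$J_i=\{j\in J:i\in A_j\},\qquad J'_i=\Big\{j\in J':i\in\bigcup\mathcal A_j\Big\}.$$
With $u$ ranging over the original coefficient set, its constraints are:

- $\ell_j=u_{j,A_j}+\sum_i\ell_{i,j}$ for $j\in J$, and $\ell_j=\sum_i\ell_{i,j}$ for $j\notin J$;
- $m_j\ge0$ and $m_j\ge m_{i,j}$ for all $i$ and $j$;
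- $m_j\ge u_{j,A}+\sum_{i\in A}m_{i,j}$ for $j\in J'$ and $A\in\mathcal A_j$.

Write $v|J$ for $v$ with the coordinates outside $J$ set to zero. The construction has two properties.

(i) If an original step leads from the $v_i$ to $v$, then for all $J,J'$ a new step leads from the $(v_i|J_i,\,v_i|J'_i)$ to $(v|J,\,v|J')$. To see this, choose each $A_j$ to attain the maximum.

(ii) If $(\ell,m)$ is derivable at $X^{J,J'}$, then some $v\in S_X$ has $\ell\le v|J$ and $v|J'\le m$. This follows by induction, using the same original clauses and coefficients.

Consequently, $v\in S_X$ if and only if $(v,v)$ is derivable at $X^{[d],[d]}$. By Lemmas 2 and 6, $S_X$ is tame.

Let $U\supseteq S$ be Presburger. Lemma 6 gives a Presburger invariant $I'$ of the budget system in which $(v,v)\in I'_{X^{[d],[d]}}$ implies $v\in U_X$. Put
$$I_X=\{v:(v|J,\,v|J')\in I'_{X^{J,J'}}\text{ for all }J,J'\}.$$
This family is Presburger and contained in $U$. By (i), it is an invariant of the original system. We have proved:

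**Theorem 2.** *In a max-plus system, the sets $S_X$ are tame, and every Presburger family $U\supseteq S$ contains a Presburger invariant.*

*Example 4.* All lists of natural numbers satisfy $\mathit{sum}\le\mathit{len}\cdot\mathit{max}$, which is not a Presburger property. For each fixed $K$, however,
$$(\mathit{len}\ge K\wedge\mathit{max}\ge K)\ \vee\ \mathit{sum}\le\mathit{len}\cdot\mathit{max}$$
is both Presburger and preserved by adding an entry. The invariants built in Lemma 5 have this shape.

**Corollary 1.** *Satisfiability is decidable for conjunctions of a Presburger formula and atoms $z\in S_X$, where the $X$ are predicates of given max-plus systems.*

*Proof:* Run two searches in parallel. The first enumerates derivations and looks for a solution. The second enumerates Presburger families, one for each atom. It checks whether they are invariants, and whether the conjunction is unsatisfiable with them in place of $S$. Both checks are Presburger sentences. If there is no solution, Lemma 2(3) and Theorem 2 guarantee that the second search succeeds. ∎

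## 5 Decidability for Datatypes with Max-Plus Bridges

Let $F$ be a max-plus bridge over $T=T_0\oplus T_{\mathbb N}$. It remains to express $\mathit{Many}_{\sigma,k}$. We use the familiar device of certifying a disequality by a position of mismatch.

A *skeleton* is a tree whose nodes carry a rule and values for its $\mathbf{nat}$-arguments, such that sorts and states fit together and each condition $\eta$ holds. The other element arguments are omitted. A skeleton determines the value of $F$. Its nodes are numbered in preorder, starting from $0$.

**Lemma 7.** *Fix a sort $\sigma$, a state $s$, a set $R$ of rules, and rules $\rho_1,\dots,\rho_m$. Consider the tuples $(v,p_1,n_1,\dots,p_m,n_m)$ for which some skeleton:*

- *has sort $\sigma$, has value $(s,v)$, and uses only rules in $R$;*
- *carries the rule $\rho_a$ with arguments $n_a$ at position $p_a$, for each $a\in[m]$.*

*These tuples form a set $S_X$ of a max-plus system that can be computed.*

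*Proof:* A predicate records a sort, a state, and a status for each $a$. The status says whether the subtree lies entirely *before* the $a$-th marked node, *contains* it, or lies entirely *after* it. Clauses follow the rules in $R$ and compute $v$ by Definition 2.

The statuses *before* and *after* pass to all children. A node with status *contains* has two options. It may be the marked node, in which case its rule is $\rho_a$ and its children are *after*. Otherwise it selects one child as *contains*, the earlier ones as *before*, and the later ones as *after*.

The remaining coordinates are plain sums. Each node preceding the marked node adds $1$ to $p_a$. The marked node alone contributes to $n_a$, by adding its arguments. The predicate $X$ has sort $\sigma$, state $s$, and all statuses equal to *contains*. ∎

Two different trees of the same sort differ, in a constructor or an element argument, at a preorder position that exists in both. We claim that $\mathit{Many}_{\sigma,k}(s,v)$ therefore holds exactly when, for some set $R$ of rules and some rules $\rho_{ab}$ with $a\ne b$ in $[k]$, the following conditions can be satisfied with fresh variables.

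1. $\theta_\rho(e_\rho)$ for every $\rho\in R$, and $\theta_{\rho_{ab}}(e_{ab})$ for all $a\ne b$.
2. For each $a$, the tuple $(v,(p_{ab},n_{ab})_{b\ne a})$ lies in the set of Lemma 7 for $\sigma$, $s$, $R$ and $(\rho_{ab})_{b\ne a}$.
3. $p_{ab}=p_{ba}$. Moreover, $(e_{ab},n_{ab})\ne(e_{ba},n_{ba})$ whenever $\rho_{ab}$ and $\rho_{ba}$ belong to the same constructor.
4. If $\rho_{ab}=\rho_{ab'}$ and $p_{ab}=p_{ab'}$, then $e_{ab}=e_{ab'}$.

Given $k$ distinct trees in the fiber, let $R$ be the set of rules they use, and mark a mismatch for each pair. Conversely, given the skeletons, place $e_{ab}$ at position $p_{ab}$ of skeleton $a$, and place $e_\rho$ at every unmarked node with rule $\rho$. Conditions 1, 2 and 4 give $k$ trees in the fiber, and condition 3 makes them distinct. This proves the claim. The construction uses only elements named by variables, so it makes no assumption on the size of the element domains.

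A counting constraint is thus equisatisfiable with a computable finite disjunction. Each disjunct is the conjunction of a quantifier-free $\Omega_0$-formula and a constraint of the kind decided in Corollary 1. The two parts share no sort and can be decided separately. Theorem 1 now gives:

**Theorem 3.** *Let $\Sigma$ be a datatypes signature, $T_0$ a decidable theory, and $F$ a max-plus bridge over $T=T_0\oplus T_{\mathbb N}$. Then $T_{\Sigma,F}$ is decidable. The procedure is uniform in $\Sigma$, $F$, and a decision procedure for $T_0$.*

The same theorem yields politeness. A theory is *strongly polite* with respect to a set $E$ of sorts if it satisfies two conditions [11].

- *Smoothness.* Any model of a quantifier-free formula can be replaced by one whose $E$-domains have any prescribed cardinalities that are at least as large.
- *Strong witnesses.* There is a computable map $\mathit{wtn}$ on quantifier-free formulas such that $\psi$ is equivalent to $\mathit{wtn}(\psi)$ with its new variables quantified existentially. For any arrangement $\delta$ of $E$-variables, if $\mathit{wtn}(\psi)\wedge\delta$ is satisfiable, then it has a model in which its variables name every element of the $E$-domains.

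**Corollary 2.** *Let $E=\mathbf{Elem}\setminus\{\mathbf{nat}\}$, and let $T_0$ be the theory of equality on $E$. For every max-plus bridge $F$, the theory $T_{\Sigma,F}$ is strongly polite with respect to $E$.*

This extends the main theorem of [21] from the empty bridge to all max-plus bridges.

## 6 Undecidable Extensions

**Proposition 1.** *Each of the following relaxations makes satisfiability undecidable for some fixed datatype and fixed bridge:*

1. *allowing minimum as well as maximum;*
2. *allowing integer elements and values;*
3. *allowing one function $f_j$ to call another;*
4. *allowing a sum to repeat a recursive call;*
5. *allowing universal quantifiers over trees.*

*Proof:* Solvability of polynomial equations over $\mathbb N$ is undecidable [16]. It therefore suffices to define multiplication or squaring, existentially in cases 1–4. Small arguments can be handled by linear case distinctions. In cases 1, 2 and 5 we use non-empty lists and assume $y\ge1$.

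1. We have $x=yz$ exactly when some list has length $y$, sum $x$, and both minimum and maximum $z$.

2. We have $x\le yz$ exactly when some list of integers has length $y$, sum $x$, and maximum at most $z$. Applying this also to $-x$ and $-z$ defines $x=yz$.

3. On unary numerals, put $g(0)=0$ and $g(s(x))=g(x)+\mathit{len}(x)$. Then $2g(x)+\mathit{len}(x)=\mathit{len}(x)^2$.

4. Put $g(\mathit{leaf}(y))=y$ and $g(s(x))=g(x)+g(x)$. Together with the leaf value and the number of occurrences of $s$, this defines $z=y\cdot2^n$. For $n\ge5$, we have $m=n^2$ exactly when there are $y,y'$ with
$$m<2^n-1,\qquad 2^m-1=y(2^n-1),\qquad y=n+y'(2^n-1).$$
Indeed, the second condition says that $m=nk$ and $y=\sum_{i<k}2^{ni}$ for some $k$. Then $y\equiv k$ modulo $2^n-1$, and the other two conditions hold exactly when $k=n$.

5. The product $yz$ is the largest sum of a list of natural numbers with length $y$ and maximum at most $z$. ∎

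## 7 Conclusion

We have shown that algebraic datatypes remain decidable in combination with any decidable element theory when size, height, sum, maximum and all other max-plus bridging functions are used together. The proof reduces disequalities between trees to counting, and shows that linear invariants suffice to reason about the non-linear ranges.

Three questions remain. First, our procedure searches for invariants and comes with no complexity bound, so a bound on their size is needed. Second, Theorem 2 suggests using a Horn clause solver for this search, and its practical behaviour should be studied. Third, Theorem 1 applies to every bridge, including those into sets, multisets and ordered domains. It would be useful to know which of these can be added to max-plus functions without losing decidability.

## References

1. Barrett, C., Fontaine, P., Tinelli, C.: The SMT-LIB Standard, Version 2.6 (2017)
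2. Barrett, C., Shikanian, I., Tinelli, C.: An abstract decision procedure for a theory of inductive data types. JSAT 3 (2007)
3. Casal, F., Rasga, J.: Many-sorted equivalence of shiny and strongly polite theories. J. Autom. Reasoning 60 (2018)
4. Chocron, P., Fontaine, P., Ringeissen, C.: Politeness and combination methods for theories with bridging functions. J. Autom. Reasoning 64 (2020)
5. De Angelis, E., Fioravanti, F., Pettorossi, A., Proietti, M.: Catamorphic abstractions for constrained Horn clause satisfiability. arXiv:2408.06988 (2024)
6. Ginsburg, S., Spanier, E.H.: Semigroups, Presburger formulas, and languages. Pacific J. Math. 16 (1966)
7. Givan, R., McAllester, D., Witty, C., Kozen, D.: Tarskian set constraints. Inf. Comput. 174 (2002)
8. Guttenberg, R., Czerwiński, W., Lasota, S.: Reachability and related problems in vector addition systems with nested zero tests. LICS (2025)
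9. Guttenberg, R., Raskin, M., Esparza, J.: Geometry of reachability sets of vector addition systems. CONCUR (2023)
10. Hojjat, H., Rümmer, P.: Deciding and interpolating algebraic data types by reduction. arXiv:1801.02367 (2018)
11. Jovanović, D., Barrett, C.: Polite theories revisited. LPAR (2010)
12. Katsura, H., Kobayashi, N., Sakayori, K., Sato, R.: Automated catamorphism synthesis for solving constrained Horn clauses over algebraic data types. arXiv:2507.20726 (2025)
13. Kobayashi, N., Ohsaki, H.: Tree automata for non-linear arithmetic. RTA (2008)
14. Leroux, J.: The general vector addition system reachability problem by Presburger inductive invariants. Log. Methods Comput. Sci. 6 (2010)
15. Leroux, J., Schmitz, S.: Reachability in vector addition systems is primitive-recursive in fixed dimension. LICS (2019)
16. Matiyasevich, Y.: Hilbert's Tenth Problem. MIT Press (1993)
17. Pham, T.-H., Gacek, A., Whalen, M.W.: Reasoning about algebraic data types with abstractions. J. Autom. Reasoning 57 (2016)
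18. Przybocki, B., Toledo, G.V., Zohar, Y.: Characterizing sets of theories that can be disjointly combined. Proc. ACM Program. Lang. 10, POPL (2026)
19. Ranise, S., Ringeissen, C., Zarba, C.G.: Combining data structures with nonstably infinite theories using many-sorted logic. FroCoS (2005)
20. Raya, R., Hamza, J., Kunčak, V.: NP decision procedure for monomial and linear arithmetic constraints. arXiv:2208.02713 (2022)
21. Sheng, Y., Zohar, Y., Ringeissen, C., Lange, J., Fontaine, P., Barrett, C.: Politeness for the theory of algebraic datatypes. IJCAR (2020), arXiv:2004.04854
22. Sofronie-Stokkermans, V.: Locality results for certain extensions of theories with bridging functions. CADE (2009)
23. Suter, P., Dotta, M., Kuncak, V.: Decision procedures for algebraic data types with abstractions. POPL (2010)
24. Valk, R., Jantzen, M.: The residue of vector sets with applications to decidability problems in Petri nets. Acta Informatica 21 (1985)
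25. Zhang, T., Sipma, H.B., Manna, Z.: Decision procedures for term algebras with integer constraints. Inf. Comput. 204 (2006)

## A Proofs

### A.1 Proof of Lemma 2

Part 1 follows directly from the definition, since a set fills every linear set that it contains.

Projections preserve tameness. Given $\Psi$, cover $S\cap(\mathbb N^m\times\Psi)$ by filled linear sets and project them. Every interior ray of a projected set lifts to an interior ray of the original.

We next need an observation.

> If $S$ fills $\Lambda$, and $\Lambda'\subseteq\Lambda$ is a linear set of the same dimension, then $S$ fills $\Lambda'$.

The periods of $\Lambda'$ lie in both the group and the cone generated by the periods of $\Lambda$, and they span the same space. The direction $w$ of an interior ray of $\Lambda'$ is therefore in the relative interior of the cone of $\Lambda$. So some multiple $Nw$ is a combination of the periods of $\Lambda$ with positive integer coefficients. Splitting the ray by the residue of $\lambda$ modulo $N$ gives $N$ interior rays of $\Lambda$. This proves the observation.

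Now let $W=S_1\times\dots\times S_k$, and let $\mathrm{pr}_i$ be the projection to the $i$-th factor. For every linear set $\Lambda$ we prove:

(a) $W\cap\Lambda$ is covered by finitely many linear subsets of $\Lambda$ that $W$ fills.

(b) If $W\cap\Lambda=\emptyset$, then there are Presburger sets $U_i^\Lambda\supseteq S_i$ whose product is disjoint from $\Lambda$.

We use induction on $\mu(\Lambda)=\sum_i\dim\mathrm{pr}_i\Lambda$. Cover $S_i\cap\mathrm{pr}_i\Lambda$ by finitely many linear sets $\Lambda_{i,a}\subseteq\mathrm{pr}_i\Lambda$ that $S_i$ fills. Write each set
$$\Lambda\cap(\Lambda_{1,a_1}\times\dots\times\Lambda_{k,a_k})$$
as a finite union of linear sets $\Lambda'$. Together, these cover $W\cap\Lambda$.

If $\mu(\Lambda')=\mu(\Lambda)$, then each $\mathrm{pr}_i\Lambda'$ has the dimension of $\Lambda_{i,a_i}$. By the observation, $S_i$ fills $\mathrm{pr}_i\Lambda'$ for every $i$, and so $W$ fills $\Lambda'$. The induction hypothesis applies to every other $\Lambda'$. This proves (a).

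Under the assumption of (b), no $\Lambda'$ is filled, so the induction hypothesis applies to all of them. Put
$$U_i^\Lambda=\Big((\mathrm{pr}_i\Lambda)^{c}\cup\bigcup_a\Lambda_{i,a}\Big)\cap\bigcap_{\Lambda'}U_i^{\Lambda'}.$$
A point of $\Lambda$ in the product of these sets would lie in some $\Lambda'$, and also in the product of the $U_i^{\Lambda'}$. This is impossible, which proves (b).

By (a), products of tame sets are tame. The intersection of a tame set with a Presburger set is tame by definition. Part 2 follows by projecting $\Psi\cap(W\times\mathbb N^m)$. For part 3, write $\Psi$ as a finite union of linear sets and intersect the sets given by (b). ∎

### A.2 Proof of Lemma 3

Cover $C$ by finitely many linear sets that it fills, and let $\Pi$ consist of all their periods. For each such set $b+\sum_i\mathbb Np_i$, consider the pairs $(z,g(u))$, where $z$ is a natural vector and $u=b+\sum_iz_ip_i\in C$. By Dickson's lemma, finitely many of these pairs are minimal, and every pair lies above a minimal one. Put the corresponding vectors $u$ into $B$. This gives part 1.

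If $h\cdot p_i<0$, a positive integer combination $w$ of the periods with enough weight on $p_i$ has $h\cdot w<0$. The interior ray $b+\lambda w$ eventually lies in $C$, which gives part 2. The last assertion follows from the two parts. ∎

### A.3 Proof of Lemma 4

The derivable values of the two parts are those of the whole system, so they are tame. Given a Presburger family $U\supseteq S$, choose a Presburger invariant $I\subseteq U$ of the upper part.

Consider a clause with its head outside $\mathcal Y$. Take the product of its tame set of steps with the sets $S_{Y_i}$, one for each premise in $\mathcal Y$. No member of this product satisfies the following Presburger condition: the chosen values are the lower premises of the step, its other premises lie in $I$, and its conclusion does not lie in $I$.

By Lemma 2(3), this remains true when the sets $S_{Y_i}$ are replaced by suitable Presburger supersets. For each $Y\in\mathcal Y$, intersect $U_Y$ with the finitely many supersets obtained in this way. The lower part has a Presburger invariant inside these intersections. Together with $I$, it forms an invariant of the whole system. ∎

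### A.4 Proof of Corollary 2

Enlarging the $E$-domains, and extending the selectors to the new trees, preserves the values of all terms. This gives smoothness. Conversely, a model of a quantifier-free formula $\psi$ can be shrunk to one with finite $E$-domains. Keep the elements that occur in the values of subterms of $\psi$, and at least one element of each sort. Redefine any unspecified selector values that fall outside the smaller domains.

For each arrangement $\delta$ of the $E$-variables of $\psi$, let $M_\delta\subseteq\mathbb N^E$ be the set of finite cardinality vectors of models of $\psi\wedge\delta$. This set is upward closed.

Given $\kappa\in(\mathbb N\cup\{\infty\})^E$, we can decide whether $M_\delta$ has a member below $\kappa$. To do so, apply Theorem 3 to the decidable theory of equality with the cardinality bounds $\kappa$. Valk and Jantzen [24] proved that this test suffices to compute the finitely many minimal members of an upward closed set.

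As in the passage from minimal models to witnesses in [3], define
$$\mathit{wtn}(\psi)=\psi\wedge\bigvee_\delta\Big(\delta\wedge\bigvee_{n\in\min M_\delta}\mathit{distinct}_n\Big).$$
Here $\mathit{distinct}_n$ mentions $n_\sigma$ fresh variables of each sort $\sigma\in E$, and states that they are pairwise distinct. Every model of $\psi$ satisfies some $\delta$ and has cardinalities above some minimal member of $M_\delta$. This gives the required equivalence.

Finally, let $\delta'$ be any arrangement. Suppose that an interpretation satisfies $\mathit{wtn}(\psi)\wedge\delta'$ through the disjunct for $\delta$ and $n$. Let $n'$ count, for each sort in $E$, the values taken by the variables of this formula. Then $n'\ge n$, so $\psi\wedge\delta$ has a model with cardinalities exactly $n'$. In that model, assign the remaining $E$-variables so as to reproduce the equalities and disequalities of the given interpretation. The variables then name all the elements, and $\mathit{wtn}(\psi)\wedge\delta'$ holds. ∎
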